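\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\bt}{\blacktriangledown}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{String Connections with Prescribed 3-Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every string structure on a principal $\Spin(n)$-bundle over an $m$-manifold admits string connections, and each of them has a 3-form on the base. We prove that this 3-form can be prescribed arbitrarily if $n\geq m$ or $n\geq m/\sqrt3+4$. In particular it can be made zero. The underlying spin connection is smooth, and can be taken arbitrarily close to a given one in every local H\"older norm of exponent less than $1/2$. Arbitrary prescription is impossible for $n\leq m/\sqrt3-1$, and the approximation fails for exponents greater than $1/2$. We also obtain a solution of the prescribed first Pontryagin form problem in a rank that is optimal up to an additive constant.

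\medskip\noindent
\textbf{Keywords}: string connection, Chern-Simons form, Pontryagin form.\\
\textbf{MSC classification}: primary 53C08, secondary 53C05, 57R20, 58J28.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $P$ be a principal $\Spin(n)$-bundle over a smooth manifold $M$ of dimension $m$. Waldorf \cite{Wa1} proved that for every string structure on $P$ and every connection $A$ there is a string connection, and that it determines a 3-form $H$ on $M$ whose derivative is one-half of the Pontryagin form of $A$. His existence theorem leaves little control over $H$: once the string structure and $A$ are fixed, $H$ can only be changed by exact forms.

We strengthen the existence theorem by showing that all control over $H$ is gained by an arbitrarily small change of $A$. Our results are as follows.
\begin{itemize}
\item If $n\geq\min\{m,\,m/\sqrt3+4\}$, then for every string structure, every 3-form on $M$ is the 3-form of a string connection. This covers the frame bundles of string manifolds, and $M$ need not be compact.
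\item In the same range, every representative of the first Pontryagin class of $P$ is the Pontryagin form of a connection. Every differential refinement of $\frac12p_1(P)$ is the Cheeger-Simons class of a connection.
\item The bound $m/\sqrt3+4$ is optimal up to an additive constant of at most five. The H\"older exponent $1/2$, below which the change of $A$ can be made small, cannot be raised.
\end{itemize}

String connections go back to Stolz and Teichner \cite{ST}. Since \cite{Wa1} they have been described by relative differential characters \cite{Be}, and identified with adjusted connections on non-abelian bundle gerbes \cite{Te,Wa2}. The article \cite{Wa2} also extends the existence theorem to a large class of Lie 2-groups. Redden \cite{Re} singles out a canonical 3-form with the help of a Riemannian metric. In these results the connection $A$ is part of the given data, and the 3-form is an output.

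The closest earlier work on the inverse problem is due to Datta. She showed that on an $\mathrm O(n)$-bundle every representative of the first Pontryagin class is a Pontryagin form if $n\geq 5m+4+4\binom{m+1}{4}$ \cite{Da1}. In \cite{Da2} she treats $\mathrm{Sp}(n)$-bundles, with $n$ of order $m^2$. The idea of reducing the problem to sums of squares of exact 2-forms, and of inverting the linearized equation algebraically, appears in her work, which rests on Gromov's h-principle \cite{Gr}. Simons and Sullivan \cite{SS} realize odd forms, modulo exact forms, as Chern-Simons forms on trivial bundles of sufficiently large rank. To our knowledge, no bound linear in $m$ was known.

Our construction starts from 1-forms $u\,\dd v$. Their abelian Chern-Simons forms vanish identically, and yet the differentials of about $m^2/6$ of them generate all 3-forms. We let these 1-forms oscillate on a small scale, and place them along orthonormal sections of the adjoint bundle. The sections need not commute, because the commutators are of lower order at that scale. For this reason it is the dimension of the structure group that counts, and not the dimension of a maximal torus. The remaining error is removed by a version of G\"unther's argument \cite{Gu} for Nash's embedding theorem.

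Two questions remain open: the status of the at most five values of $n$ between our two bounds, and the approximation at the exponent $1/2$ itself.

Section \ref{summary} states the results. Section \ref{reduction} reduces them to a statement about Chern-Simons forms, which is proved in Section \ref{construction}. Section \ref{obstructions} proves optimality. The proofs of four lemmata are postponed to Section \ref{tech}.

\section{Summary of the Results}\label{summary}

Throughout, $M$ is a second countable smooth manifold without boundary, of dimension $m\geq3$. Connections and forms are smooth unless stated otherwise.

\subsection{String Connections and their 3-Forms}

Let $G$ be a compact Lie group with a definite invariant form $\ip{-,-}$ on its Lie algebra, and let $\pi:P\to M$ be a principal $G$-bundle. A connection $A$ has the curvature $F_A=\dd A+\frac12[A\wedge A]$ and the Chern-Simons form
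\[
TP(A)=\ip{A\wedge\dd A}+\tfrac13\ip{A\wedge[A\wedge A]}\in\Omega^3(P).
\]
For $a\in\Omega^1(M,\ad P)$ we put
\[
\cs(A,a):=2\ip{a\wedge F_A}+\ip{a\wedge\dd_Aa}+\tfrac13\ip{a\wedge[a\wedge a]}\in\Omega^3(M).
\]
We write $\equiv$ for equality modulo exact forms. The standard transgression formulae \cite{CS} are
\begin{equation}\label{transgression}
\begin{aligned}
TP(A+a)-TP(A)&\equiv\pi^*\cs(A,a),\\
\ip{F_{A+a}\wedge F_{A+a}}-\ip{F_A\wedge F_A}&=\dd\,\cs(A,a).
\end{aligned}
\end{equation}

For $G=\Spin(n)$ we assume, as in \cite{Wa1}, that $n=3$ or $n>4$, and that $\ip{F_A\wedge F_A}$ is normalized to represent $\frac12p_1(P)$. A \emph{string structure} $\T$ is a trivialization of the Chern-Simons 2-gerbe of $P$. It has a string class $\xi_\T\in\mathrm H^3(P,\Z)$. A \emph{string connection} for $(\T,A)$ is a connection on $\T$ compatible with the connection that $A$ induces on the 2-gerbe. The theorem that we improve is the following.

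\begin{theorem}[{\cite[Theorems 1.3.3 and 1.3.4]{Wa1}}]\label{waldorf}
For every string structure $\T$ and every connection $A$, string connections for $(\T,A)$ exist and form an affine space. Each string connection $\bt$ determines a closed form $K_\bt\in\Omega^3(P)$ representing $\xi_\T$ in real cohomology, and a unique form $H_\bt\in\Omega^3(M)$ with
\[
\pi^*H_\bt=K_\bt+TP(A).
\]
It satisfies $\dd H_\bt=\ip{F_A\wedge F_A}$.
\end{theorem}

\subsection{Prescribing the 3-Form}

Our main result is the following.

\begin{theorem}\label{main}
Let $P$ be a principal $\Spin(n)$-bundle over $M$ with
\begin{equation}\label{range}
n\geq\min\{m,\ m/\sqrt3+4\}.
\end{equation}
Let $\T$ be a string structure on $P$, let $A$ be a connection, and let $H\in\Omega^3(M)$ be arbitrary. Then there are connections $A_j$ on $P$ and string connections $\bt_j$ for $(\T,A_j)$, $j\in\mathbb N$, such that
\begin{enumerate}
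\item[(a)] $H_{\bt_j}=H$ for all $j$;
\item[(b)] $A_j\to A$ in $C^{0,\gamma}_{\mathrm{loc}}$ for every $0<\gamma<1/2$.
\end{enumerate}
\end{theorem}

We deduce it in Section \ref{reduction} from a theorem for all compact groups. Define numbers $s(m)$ by
\[
\begin{array}{c|cccccc}
m&3&4&5&6&7&\geq8\\\hline
s(m)&2&4&6&9&14&\lceil m^2/6\rceil+m
\end{array}
\]

\begin{theorem}\label{general}
Let $P$ be a principal $G$-bundle over $M$, with $G$ compact. Suppose that $\ad P$ has $s(m)$ pointwise linearly independent sections; this holds whenever $\dim G\geq s(m)+m$. Then, for every connection $A$ and every $\eta\in\Omega^3(M)$, there are $a_j\in\Omega^1(M,\ad P)$ such that
\[
\cs(A,a_j)\equiv\eta\quad\text{for all }j,
\]
and $a_j\to0$ in $C^{0,\gamma}_{\mathrm{loc}}$ for every $0<\gamma<1/2$.
\end{theorem}

The proof is given in Section \ref{construction}. The case $H=0$ of Theorem \ref{main} is worth stating separately.

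\begin{corollary}\label{flat}
In the range \eqref{range}, every string structure $\T$ admits a connection $A$ and a string connection $\bt$ with $H_\bt=0$. The Pontryagin form of $A$ vanishes identically, and $-TP(A)$ is a closed form representing $\xi_\T$.
\end{corollary}

For example, the tangent bundle of a Riemannian string manifold of dimension $m\geq5$ carries metric connections with identically vanishing first Pontryagin form, and they can be chosen to converge locally uniformly to the Levi-Civita connection. In general they have torsion.

The next corollary does not require a string structure.

\begin{corollary}\label{pontryagin}
\begin{enumerate}
\item[(a)] Let $P$ be a principal $\mathrm O(n)$-, $\mathrm{SO}(n)$- or $\Spin(n)$-bundle with $n\geq m/\sqrt3+4$, or a $\Spin(n)$-bundle with $n\geq m$. Then every closed 4-form representing $p_1(P)$ is the first Pontryagin form of a connection on $P$.
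\item[(b)] Let $P$ be a $\Spin(n)$-bundle in the range \eqref{range}. Then every lift of $\frac12p_1(P)$ to the differential cohomology group $\hat{\mathrm H}^4(M,\Z)$ is the Cheeger-Simons class of a connection on $P$.
\end{enumerate}
\end{corollary}

\subsection{Optimality}

Neither the leading term $m^2/6$ in Theorem \ref{general} nor the exponent $1/2$ can be improved.

\begin{theorem}\label{optimal}
Let $P$ be a principal $G$-bundle over $M$ with a connection $A$.
\begin{enumerate}
\item[(a)] If $\dim G<(m-2)(m-3)/6$, then there is a compactly supported $\eta\in\Omega^3(M)$ such that no connection $A'$ on $P$ satisfies $\ip{F_{A'}\wedge F_{A'}}=\ip{F_A\wedge F_A}+\dd\eta$.
\item[(b)] If $\cs(A,a_j)\equiv\eta$ for all $j$, and $a_j\to0$ in $C^{0,\gamma}_{\mathrm{loc}}$ for some $\gamma>1/2$, then $\eta$ is exact.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{optimalstring}
Let $\T$ be a string structure on a $\Spin(n)$-bundle over $M$. If $n\leq m/\sqrt3-1$, then some 3-form on $M$ is not the 3-form of a string connection on $\T$ for any connection. For every $n$, the convergence in Theorem \ref{main} can hold for an exponent $\gamma>1/2$ only if $H$ is already the 3-form of a string connection for $(\T,A)$.
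\end{corollary}

Both statements are proved in Section \ref{obstructions}.

\section{String Connections and Chern-Simons Forms}\label{reduction}

We derive Theorem \ref{main} and its corollaries from Theorem \ref{general}.

\subsection{Changing the Spin Connection}

\begin{lemma}\label{change}
Let $\bt_0$ be a string connection for $(\T,A)$, and let $a\in\Omega^1(M,\ad P)$. A form $H\in\Omega^3(M)$ is the 3-form of a string connection for $(\T,A+a)$ if and only if $H\equiv H_{\bt_0}+\cs(A,a)$.
\end{lemma}

\begin{proof}
Let $\bt$ be any string connection for $(\T,A+a)$; one exists by Theorem \ref{waldorf}. The forms $K_\bt$ and $K_{\bt_0}$ represent the same class, so \eqref{transgression} gives
\[
\pi^*\big(H_\bt-H_{\bt_0}-\cs(A,a)\big)\equiv0.
\]
In particular the form in brackets is closed. Since $\Spin(n)$ is 2-connected, $\pi^*$ is injective on $\mathrm H^3(M,\R)$, so this form is exact. This proves necessity.

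For sufficiency we must be able to change $H_\bt$ by $\dd\beta$, for any $\beta\in\Omega^2(M)$. Part of $\bt$ is a connection on a bundle gerbe over $P$, whose curvature is $K_\bt$ \cite[Section 3.2]{Wa1}. Add the pullback of $\beta$ to its curving. The curving enters the compatibility conditions only through the difference of its two pullbacks over $P\times_MP$, in which $\beta$ cancels. So we get another string connection for $(\T,A+a)$, with the 3-form $H_\bt+\dd\beta$.
\end{proof}

\subsection{Sections of the Adjoint Bundle}

The Stiefel manifold of $s$-frames in $\R^r$ is $(r-s-1)$-connected. Hence a vector bundle of rank $r\geq m$ over $M$ has $r-m$ pointwise linearly independent sections. This is the sufficient condition mentioned in Theorem \ref{general}.

\begin{lemma}\label{sections}
For the bundles in Corollary \ref{pontryagin} (a), and in particular in the range \eqref{range}, $\ad P$ has $s(m)$ pointwise linearly independent sections.
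\end{lemma}

\begin{proof}
Let $r=n(n-1)/2$. Note that $s(m)\leq\lceil m^2/6\rceil+m$ for all $m$. If $n\geq m/\sqrt3+4$, then $6r\geq m^2+7\sqrt3\,m+36>m^2+12m$. Hence $r\geq s(m)+m$.

Now let $G=\Spin(n)$ with $n\geq m$. For $m\geq8$ we have $r-m^2/6-2m\geq m(2m-15)/6>0$. For $m=3,\dots,7$ the values of $s(m)+m$ are $5,8,11,15,21$, while $r=3,10,15,21$ for $n=3,5,6,7$. So $r\geq s(m)+m$ except if $n=m=3$ or $n=m=5$.

If $n=m=3$, then $P$ is trivial. If $n=m=5$, we need six sections of a bundle of rank ten. The relevant Stiefel manifold is 3-connected with $\pi_4=\Z$, so the only obstruction is the primary one in $\mathrm H^5(M,\Z)$. It is pulled back from $\mathrm H^5(B\Spin(5),\Z)$, which is zero because $\Spin(5)\cong\mathrm{Sp}(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a string connection $\bt_0$ for $(\T,A)$. By Lemma \ref{sections} we may apply Theorem \ref{general} to $\eta:=H-H_{\bt_0}$. Put $A_j:=A+a_j$ and use Lemma \ref{change}.
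\end{proof}

\begin{proof}[Proof of Corollaries \ref{flat} and \ref{pontryagin}]
The first follows from Theorems \ref{main} and \ref{waldorf}. For the second, fix a connection $A$. In (a), choose $\ip{-,-}$ so that $\ip{F_A\wedge F_A}$ is the first Pontryagin form. Write the given form as $\ip{F_A\wedge F_A}+\dd\eta$, and apply Theorem \ref{general} and \eqref{transgression}.

For (b), recall from \cite{ChS} the homomorphism $\Omega^3(M)\to\hat{\mathrm H}^4(M,\Z)$. It vanishes on exact forms, and its image is the kernel of the projection to $\mathrm H^4(M,\Z)$. It sends $\cs(A,a)$ to the difference of the Cheeger-Simons classes of $A+a$ and $A$. The given lift differs from the class of $A$ by the image of some $\eta$, and Theorem \ref{general} applies again.
\end{proof}

\section{Construction of the Connections}\label{construction}

In this section we prove Theorem \ref{general}. We may assume that $M$ is connected and, changing the sign of $\eta$ if necessary, that $\ip{-,-}$ is positive definite. Let $s:=s(m)$.

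\subsection{Passing to a Small Scale}\label{scale}

By the Gram-Schmidt process, $\ad P$ has orthonormal sections $X_1,\dots,X_s$. We look for $a$ in the form $a=\sum_pX_pb^p$, where $b=(b^1,\dots,b^s)$ is a tuple of real 1-forms. Then
\begin{equation}\label{expansion}
\cs(A,a)=Q(b)+\sum_pf_p\wedge b^p+\sum_{p,q}\omega_{pq}\wedge b^p\wedge b^q+\sum_{p,q,r}c_{pqr}\,b^p\wedge b^q\wedge b^r,
\end{equation}
where $Q(b):=\sum_pb^p\wedge\dd b^p$ and
\[
f_p:=2\ip{X_p,F_A},\qquad\omega_{pq}:=-\ip{X_p,\dd_AX_q},\qquad c_{pqr}:=\tfrac13\ip{X_p,[X_q,X_r]}.
\]
The functions $c_{pqr}$ are bounded. Let $\mathcal D$ be the finite set consisting of the forms $f_p$, $\omega_{pq}$, $c_{pqr}$ and $\eta$.

We introduce a scale $h\in(0,1]$. A constant is called \emph{uniform} if it depends neither on $h$ nor on the index $i$ of a chart. We write $B_r$ for the open ball of radius $r$ around $0\in\R^m$.

\begin{lemma}\label{charts}
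For every $h\in(0,1]$ there is a locally finite family of charts $\varphi_i:B_4\to M$ with the following properties, for uniform constants $J$ and $C_k$.
\begin{enumerate}
\item[(i)] The sets $\varphi_i(B_1)$ cover $M$. The charts fall into $J$ classes such that the images of the charts in each class are pairwise disjoint.
\item[(ii)] The transition maps have $C^k$-norm at most $C_k$, for all $k$.
\item[(iii)] $\|\varphi_i^*\tau\|_{C^k}\leq C_kh^{\deg\tau}$ for all $\tau\in\mathcal D$ and all $k$.
\item[(iv)] For $K\subset M$ compact and $0<\gamma<1$ there is a uniform constant $C$ such that every 1-form $b$ satisfies
\[
\|b\|_{C^{0,\gamma}(K)}\leq Ch^{-1-\gamma}\sup_i\|\varphi_i^*b\|_{C^1(B_2)}.
\]
The left-hand side is measured with a metric independent of $h$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{proofcharts}. Fix a smooth function $\chi:\R^m\to[0,1]$ with compact support in $B_2$ and $\chi=1$ on $\overline B_1$. Let $g_h$ be the Riemannian metric on $M$ obtained by summing the push-forwards of $\chi\,g_{\mathrm{eucl}}$ along all $\varphi_i$. By (i) and (ii), in each chart $g_h$ is uniformly positive definite and has uniformly bounded derivatives of every order. In particular it is complete, with uniformly bounded curvature. The codifferential $\dd^*$ and the Laplacian $\Delta=\dd\dd^*+\dd^*\dd$ refer to $g_h$.

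Fix $\kappa\in(0,1)$. For a tensor field $\psi$ put
\[
\|\psi\|_k:=\sup_i\|\varphi_i^*\psi\|_{C^{k,\kappa}(B_2)},
\]
and let $\mathcal C^k$ be the corresponding Banach space. By (i) and (ii), using $B_3$ instead of $B_2$ gives a uniformly equivalent norm. The wedge product on $\mathcal C^k$, and the operators $\dd,\dd^*:\mathcal C^{k+1}\to\mathcal C^k$, are uniformly bounded.

\begin{lemma}\label{green}
There is a uniform constant $\lambda>0$ such that, on forms of any degree, $\lambda+\Delta:\mathcal C^2\to\mathcal C^0$ has a uniformly bounded inverse. Moreover, every bounded smooth form annihilated by $\lambda+\Delta$ is zero.
\end{lemma}

This is standard; a proof is included in Section \ref{proofgreen}.

\subsection{An Approximate Solution}

Let $W:=(\R^m)^*$. We call a tuple $(\alpha^1,\beta^1,\dots,\alpha^t,\beta^t)\in W^{2t}$ \emph{generating} if
\[
\sum_{p=1}^tW\wedge\alpha^p\wedge\beta^p=\Lambda^3W.
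\]
The non-generating tuples form a real algebraic subset $\Sigma_t\subset W^{2t}$. The numbers $s(m)$ are chosen for the following reason.

\begin{lemma}\label{codim}
For $s=s(m)$, the set $\Sigma_s$ has codimension at least $m+1$ in $W^{2s}$.
\end{lemma}

We prove this in Sections \ref{proofgeneric} and \ref{proofcodim}. It implies that the differentials of $2s$ generic functions on $M$ are generating at every point. We need a uniform version of this fact. The method of treating one class of charts at a time is borrowed from Donaldson \cite{Do}.

\begin{lemma}\label{functions}
For every $h$ there are smooth functions $u^1,v^1,\dots,u^s,v^s$ on $M$ such that the bundle map
\[
L:(T^*M)^{\oplus s}\to\Lambda^3T^*M,\qquad L(y):=2\sum_py^p\wedge\dd u^p\wedge\dd v^p,
\]
has a smooth right inverse $R$, and such that $\|u^p\|_k$, $\|v^p\|_k$ and $\|R\|_k$ are uniformly bounded for each $k$.
\end{lemma}

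\begin{proof}
We identify $W^{2s}$ with $\mathrm{Hom}(\R^m,\R^{2s})$. By induction on $j=0,\dots,J$ we construct maps $w_j:M\to\R^{2s}$ with all norms $\|w_j\|_k$ uniformly bounded, and uniform constants $\mu_j>0$, such that
\begin{equation}\label{margin}
\mathrm{dist}\big(D(w_j\circ\varphi_i)(x),\Sigma_s\big)\geq\mu_j\qquad\text{for all }x\in\overline B_1
\end{equation}
for every chart in one of the first $j$ classes. We start with $w_0=0$ and $\mu_0=1$.

Given $w_j$, put
\[
w_{j+1}:=w_j+\sum_i(\chi\ell_i)\circ\varphi_i^{-1},
\]
where $i$ runs over class $j+1$, and the $\ell_i:\R^m\to\R^{2s}$ are linear maps with $|\ell_i|\leq t$. The summands have disjoint supports. So all norms remain uniformly bounded, and in any chart the first derivative changes by at most $Ct$, with $C$ uniform. We fix $t>0$ with $Ct\leq\mu_j/2$. Then \eqref{margin} persists on the first $j$ classes, with $\mu_j/2$ in place of $\mu_j$.

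In a chart of class $j+1$, the derivative of $w_{j+1}$ on $\overline B_1$ is $F_i+\ell_i$, where $F_i:=D(w_j\circ\varphi_i)$. The $F_i$ lie in the set $\mathcal F$ of maps $\overline B_1\to W^{2s}$ whose supremum and Lipschitz constant are bounded by a certain uniform constant. This set is compact in the $C^0$-topology, and
\[
\nu(F):=\max_{|\ell|\leq t}\ \min_{x\in\overline B_1}\ \mathrm{dist}(F(x)+\ell,\Sigma_s)
\]
is a continuous function on it. By Lemma \ref{codim}, the image of the Lipschitz map $\Sigma_s\times\overline B_1\to W^{2s}$, $(\sigma,x)\mapsto\sigma-F(x)$, has measure zero. Any $\ell$ with $|\ell|\leq t$ outside this image shows that $\nu(F)>0$. We choose $\ell_i$ attaining the maximum for $F_i$, and put $\mu_{j+1}:=\min\{\mu_j/2,\min_{\mathcal F}\nu\}$. This completes the induction.

Let $u^p,v^p$ be the components of $w_J$. In every chart, their differentials on $\overline B_1$ stay in a compact subset of $W^{2s}\setminus\Sigma_s$ that is independent of $h$ and $i$. Hence $LL^*$ is uniformly positive definite on $M$, the adjoint being taken with respect to $g_h$. The map $R:=L^*(LL^*)^{-1}$ has the required properties.
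\end{proof}

We now put $b_0^p:=u^p\,\dd v^p$. Then $b_0^p\wedge\dd b_0^p=0$ for each $p$. For any tuple $y$ of 1-forms we have $b_0^p\wedge\dd y^p=y^p\wedge\dd b_0^p-\dd(b_0^p\wedge y^p)$, and therefore
\begin{equation}\label{null}
Q(b_0+y)\equiv L(y)+Q(y).
\end{equation}

\subsection{Correction to an Exact Solution}

Let $\varepsilon:=h^{3/2}|\log h|$, for small $h$. We use the ansatz
\[
b=\varepsilon z,\qquad z:=b_0+R\psi,
\]
with an unknown 3-form $\psi$. For smooth $\psi$, equations \eqref{expansion} and \eqref{null} give
\begin{equation}\label{reduced}
\varepsilon^{-2}\big(\cs(A,a)-\eta\big)\equiv\psi+Q(R\psi)+E(\psi),
\end{equation}
where
\[
E(\psi):=\varepsilon^{-1}\sum_pf_p\wedge z^p+\sum_{p,q}\omega_{pq}\wedge z^p\wedge z^q+\varepsilon\sum_{p,q,r}c_{pqr}\,z^p\wedge z^q\wedge z^r-\varepsilon^{-2}\eta.
\]
The expression $E(\psi)$ is a polynomial in $\psi$ that involves no derivatives of $\psi$. By Lemmata \ref{charts} (iii) and \ref{functions}, each norm $\|\cdot\|_k$ of its coefficients is at most a uniform multiple of
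\[
\delta:=\max\{h^2/\varepsilon,\ h,\ \varepsilon,\ h^3/\varepsilon^2\}.
\]
Note that $\delta\to0$ as $h\to0$.

It remains to make the right-hand side of \eqref{reduced} exact. The term $Q$ loses one derivative. However, $\dd Q(y)=\sum_p\dd y^p\wedge\dd y^p$ loses no more than one, so that
\[
N(\psi):=\lambda Q(R\psi)+\dd^*\sum_p\dd(R\psi)^p\wedge\dd(R\psi)^p=(\lambda+\dd^*\dd)\,Q(R\psi)
\]
is a uniformly bounded quadratic map $\mathcal C^2\to\mathcal C^0$. This is what allows us to follow G\"unther \cite{Gu}.

\begin{proof}[Proof of Theorem \ref{general}]
We proceed in four steps.

\emph{1. A fixed point.} Define a map on the 3-forms of class $\mathcal C^2$ by
\[
\Phi(\psi):=-E(\psi)-(\lambda+\Delta)^{-1}N(\psi).
\]
By Lemma \ref{green} there is a uniform constant $C$ such that, for $\|\psi\|_2,\|\psi'\|_2\leq t\leq1$,
\[
\|\Phi(\psi)\|_2\leq C(\delta+t^2),\qquad\|\Phi(\psi)-\Phi(\psi')\|_2\leq C(\delta+t)\|\psi-\psi'\|_2.
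\]
Take $t=2C\delta$. For small $h$, the map $\Phi$ is a contraction of the closed ball of radius $t$. Its fixed point satisfies $\|\psi\|_2\leq2C\delta$ and
\begin{equation}\label{pde}
(\lambda+\Delta)\big(\psi+E(\psi)\big)+N(\psi)=0.
\end{equation}

\emph{2. Smoothness.} In a chart, \eqref{pde} is a quasilinear system
\[
\sum_{k,l}\big(-g_h^{kl}\,\mathrm{id}+S^{kl}(x,\psi,\partial\psi)\big)\,\partial_k\partial_l\psi=Y(x,\psi,\partial\psi),
\]
with smooth functions $S^{kl}$ and $Y$. The matrices $S^{kl}$ have two sources. The term $\Delta E(\psi)$ contributes $O(\delta)$, and $N(\psi)$ contributes $O(|\psi|+|\partial\psi|)=O(\delta)$, both with uniform constants. For small $h$ the system is therefore strongly elliptic along $\psi$.

If $\psi\in C^{k,\kappa}_{\mathrm{loc}}$ with $k\geq2$, then the coefficients and the right-hand side are in $C^{k-1,\kappa}_{\mathrm{loc}}$. Interior Schauder theory for elliptic systems \cite{DN} gives $\psi\in C^{k+1,\kappa}_{\mathrm{loc}}$. Hence $\psi$ is smooth.

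\emph{3. Exactness.} Let $\zeta:=\psi+Q(R\psi)+E(\psi)$. Equation \eqref{pde} says that
\begin{equation}\label{zeta}
\lambda\zeta+\dd^*\dd\zeta=-\dd\dd^*\big(\psi+E(\psi)\big).
\end{equation}
Applying $\dd$ gives $(\lambda+\Delta)\dd\zeta=0$. The form $\dd\zeta$ is smooth and bounded, so it vanishes by Lemma \ref{green}. Now \eqref{zeta} shows that $\zeta$ is exact. By \eqref{reduced}, we have $\cs(A,a)\equiv\eta$.

\emph{4. Convergence.} The norm $\|b\|_2$ is at most a uniform multiple of $\varepsilon$, and the sections $X_p$ do not depend on $h$. For $K$ compact, Lemma \ref{charts} (iv) gives
\[
\|a\|_{C^{0,\gamma}(K)}\leq C_{K,\gamma}\,h^{1/2-\gamma}|\log h|.
\]
For $\gamma<1/2$ this tends to zero with $h$. Any sequence of sufficiently small $h_j\to0$ yields the forms $a_j$.
\end{proof}

\section{Obstructions}\label{obstructions}

\subsection{Structure Groups of Small Dimension}

We prove Theorem \ref{optimal} (a) by counting jets, as is customary for isometric embeddings \cite{Gr}. Let $r=\dim G$, and choose coordinates $x^1,\dots,x^m$ centered at a point of $M$.

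For any connection $A'$, parallel transport in the $x^m$-direction provides a local section of $P$ in which the $\dd x^m$-component of $A'$ vanishes. In this gauge, $A'$ consists of $r(m-1)$ functions. The 3-form $\iota_{\partial_m}\ip{F_{A'}\wedge F_{A'}}$ is gauge invariant and has $\binom{m-1}3$ components. Its $k$-jet at the origin is a polynomial function of the $(k+1)$-jets of those $r(m-1)$ functions. So the $k$-jets that occur lie in the image of a polynomial map between vector spaces of the dimensions
\[
r(m-1)\binom{m+k+1}m\qquad\text{and}\qquad\binom{m-1}3\binom{m+k}m.
\]
As $k\to\infty$, their ratio tends to $6r/((m-2)(m-3))<1$. For large $k$ the image has measure zero.

On the other hand, if $\eta$ does not involve $\dd x^m$, then $\iota_{\partial_m}\dd\eta=\partial_m\eta$. This form can have any $k$-jet, with $\eta$ compactly supported in the chart. We choose $\eta$ so that the $k$-jet of $\iota_{\partial_m}(\ip{F_A\wedge F_A}+\dd\eta)$ is not in the image. \qed

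\subsection{Large H\"older Exponents}

We prove Theorem \ref{optimal} (b). Let $\phi$ be a closed, compactly supported $(m-3)$-form with values in the orientation bundle. Then
\[
\int_M\eta\wedge\phi=\int_M\cs(A,a_j)\wedge\phi\qquad\text{for all }j.
\]
On the right, the terms without derivatives of $a_j$ tend to zero. By a partition of unity, the other terms are finite sums of integrals $\int_{\R^m}y_j\,\partial_ky_j'$. Here the functions $y_j,y_j'$ have supports in a fixed compact set and tend to zero in $C^{0,\gamma}$. Since $\gamma>1/2$, they tend to zero in the Sobolev space $W^{1/2,2}$. By Plancherel's theorem,
\[
\Big|\int y_j\,\partial_ky_j'\Big|\leq C\|y_j\|_{W^{1/2,2}}\|y_j'\|_{W^{1/2,2}}\to0.
\]
Thus $\int\eta\wedge\phi=0$ for all $\phi$. Taking $\phi$ exact shows that $\eta$ is closed, and Poincar\'e duality then shows that $\eta$ is exact. \qed

\begin{proof}[Proof of Corollary \ref{optimalstring}]
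Fix a string connection $\bt_0$ for $(\T,A)$. If $n\leq m/\sqrt3-1$, then
\[
6\dim\Spin(n)=3n(n-1)\leq m^2-3\sqrt3\,m+6<(m-2)(m-3).
\]
Take $\eta$ from Theorem \ref{optimal} (a). By the last formula of Theorem \ref{waldorf}, $H_{\bt_0}+\eta$ is not the 3-form of any string connection. The second claim follows from Lemma \ref{change} and Theorem \ref{optimal} (b), applied to $\eta=H-H_{\bt_0}$.
\end{proof}

\section{Technical Details}\label{tech}

\subsection{Generating Tuples Exist}\label{proofgeneric}

The following lemma prepares the proof of Lemma \ref{codim}. A bound of the form $m^2/6+O(m)$ also follows from the work of Abo, Ottaviani and Peterson on secant varieties of Grassmannians \cite{AOP}, where the relation to triple systems is discussed as well. We give a direct proof with an explicit bound.

We use the theorem of Fort and Hedlund \cite{FH}: for $m\geq3$, there are $\lceil\frac m3\lceil\frac{m-1}2\rceil\rceil$ triples in an $m$-element set such that every pair is contained in one of them. This number is at most $t(m):=\lceil m^2/6\rceil$.

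\begin{lemma}\label{generic}
For $m\geq3$ there are $t(m)$ decomposable 2-forms on $\R^m$ whose ideal contains all 3-forms. In other words, $\Sigma_{t(m)}\neq W^{2t(m)}$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be a basis of $W$, and write $e_{ij}=e_i\wedge e_j$. For $m=3,4,5$ we can use
\[
\{e_{12}\},\qquad\{e_{12},e_{34}\},\qquad\{e_{12},e_{34},e_{35},e_{45}\}.
\]
We now pass from $W$ to $U\oplus W$ with $\dim U=3$. Since $t(m+3)\geq t(m)+m+1$, we may use $t(m)+m+1$ forms.

Choose $\alpha_1,\dots,\alpha_m\in U$ such that any three are linearly independent, and $\theta\in\Lambda^2U$ such that $\theta\wedge\alpha_i\neq0$ for all $i$. The form $\theta$ is decomposable because $\dim U=3$. Let $I$ be the ideal generated by $\theta$, the $m$ forms $\alpha_i\wedge e_i$, and decomposable forms $\omega_1,\dots,\omega_{t(m)}\in\Lambda^2W$ that are still to be chosen. We consider the four summands of $\Lambda^3(U\oplus W)$.

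First, $\Lambda^3U=\theta\wedge U\subset I$. Second, $\Lambda^2U=\alpha_i\wedge U+\R\theta$ for each $i$. Hence $\Lambda^2U\wedge e_i\subset I$ for each $i$, and so $\Lambda^2U\otimes W\subset I$.

Third, $I$ contains the span $V\subset U\otimes\Lambda^2W$ of all the elements $\alpha_i\wedge e_{ij}$ and $\alpha_j\wedge e_{ij}$. We claim that the $\omega_k$ can be chosen such that
\begin{equation}\label{mixed}
V+\sum_kU\wedge\omega_k=U\otimes\Lambda^2W.
\end{equation}
Cover all pairs by at most $t(m)$ triples. To a triple $\{i,j,l\}$ assign the decomposable form
\[
\omega=(e_i-e_l)\wedge(e_j-e_l)=e_{ij}+e_{jl}+e_{li}.
\]
Modulo $V$, we have $\alpha_l\wedge\omega=\alpha_l\wedge e_{ij}$. Since $\alpha_i,\alpha_j,\alpha_l$ is a basis of $U$, the left-hand side of \eqref{mixed} contains $U\wedge e_{ij}$. The same holds for the other two pairs in the triple, and the claim follows.

Fourth, by induction the $\omega_k$ can be chosen such that $\sum_kW\wedge\omega_k=\Lambda^3W$. This condition and \eqref{mixed} each define a non-empty Zariski open subset of the vector space $W^{2t(m)}$ that parameterizes the factors of the $\omega_k$. So they can be satisfied simultaneously.
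\end{proof}

\subsection{Lemma \ref{codim}: The Codimension of the Non-Generating Tuples}\label{proofcodim}

\emph{The case $m\geq8$.} Here $s=t+m$, with $t=t(m)$. Suppose that $\Sigma_s$ contains a smooth submanifold $Z$ of codimension $c\leq m$ in $(W^2)^s$. At a point of $Z$, one can delete $c$ of the linear coordinates so that the tangent space of $Z$ projects onto the space of the remaining ones. The deleted coordinates belong to at most $m$ of the $s$ factors $W^2$.

Hence the projection of $Z$ to some $t$ of the factors is a submersion at that point, and its image has non-empty interior. A part of a non-generating tuple is non-generating, so this image lies in $\Sigma_t$. But $\Sigma_t$ is a proper algebraic subset by Lemma \ref{generic}, which is a contradiction.

\medskip
\emph{The case $3\leq m\leq7$.} A tuple is non-generating if and only if there is a non-zero $T\in\Lambda^3\R^m$ such that each pair $(\alpha^p,\beta^p)$ lies in
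\[
Z_T:=\{(\alpha,\beta)\in W^2\mid\iota_\beta\iota_\alpha T=0\}.
\]
If $T$ is decomposable, the condition says that $\alpha$ and $\beta$ are linearly dependent on a 3-plane. So $Z_T$ has codimension two. Up to scale, the decomposable $T$ form a manifold of dimension $3(m-3)$.

If $T$ is not decomposable, then some $\iota_\alpha T$ has rank at least four. Indeed, otherwise $\iota_\alpha T\wedge\iota_\alpha T=0$ for all $\alpha$, and by polarization $\iota_\alpha T\wedge\iota_\beta T=0$ for all $\alpha,\beta$. Pick $\alpha$ with $\iota_\alpha T=x\wedge y\neq0$, and expand $T$ in a basis that contains $x$ and $y$. A monomial of $T$ with two factors other than $x,y$ would give $x\wedge y\wedge\iota_\beta T\neq0$, for $\beta$ dual to its third factor. So $x\wedge y$ divides $T$, and $T$ is decomposable.

For non-decomposable $T$ we now split $Z_T$ according to the rank of $\iota_\alpha T$.
\begin{itemize}
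\item Where the rank is at least four, $\beta$ satisfies at least four independent linear conditions.
\item Where the rank is two, $\alpha$ lies in a proper algebraic subset, and $\beta$ satisfies two independent linear conditions.
\item Where the rank is zero, $\alpha$ lies in a linear subspace of codimension at least three.
\end{itemize}
Thus $Z_T$ has codimension at least three. Up to scale, these $T$ form a set of dimension at most $\binom m3-1$.

The set $\Sigma_s$ is the projection of the semialgebraic set of pairs $([T],\sigma)$ with $\sigma\in Z_T^{\,s}$. Counting dimensions, we find
\[
\operatorname{codim}\Sigma_s\geq\min\Big\{2s-3(m-3),\ 3s-\binom m3+1\Big\}.
\]
For $(m,s)=(3,2),(4,4),(5,6),(6,9),(7,14)$, the right-hand side is $4,5,6,8,8$, respectively. In each case it is at least $m+1$. \qed

\subsection{Lemma \ref{charts}: Charts at a Small Scale}\label{proofcharts}

We use a Whitney type covering. Choose a complete Riemannian metric $g$ on $M$. Let $K_l$ be the closed ball of radius $l\geq1$ around a base point, and let $K_0=\emptyset$. For $x\in M$, let $e_x:\R^m\to M$ be the exponential map in some orthonormal frame at $x$.

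By compactness there are numbers $r_l\in(0,1]$ and $D_{l,k}\geq1$, non-decreasing in $k$, such that the following holds for all $x,x'\in K_{l+1}$.
\begin{itemize}
\item The map $e_x$ is an embedding on $B_{r_l}$, and there $\frac14g_{\mathrm{eucl}}\leq e_x^*g\leq4g_{\mathrm{eucl}}$.
\item The forms $e_x^*\tau$, for $\tau\in\mathcal D$, and the transition map between $e_x|_{B_{r_l}}$ and $e_{x'}|_{B_{r_l}}$ have $C^k$-norm at most $D_{l,k}$.
\end{itemize}
Let $\rho_0$ be the function that equals $\min\{r_l/20,\,1/D_{l,l}\}$ on $K_l\setminus K_{l-1}$, and put
\[
\rho(x):=\inf_{x'\in M}\big(\rho_0(x')+\tfrac1{100}\,\mathrm{dist}(x,x')\big).
\]
Then $0<\rho\leq\rho_0$, and $\rho$ is $\frac1{100}$-Lipschitz.

Choose a maximal family of points $x_i$ for which the open balls of radius $h\rho(x_i)/4$ around $x_i$ are disjoint. Write $\rho_i:=\rho(x_i)$, and define
\[
\varphi_i(y):=e_{x_i}(h\rho_iy)\qquad\text{for }y\in B_4.
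\]
The family is locally finite, because $\rho$ is bounded below on compact sets.

(i) By maximality, for each $x\in M$ there is an $i$ with $\mathrm{dist}(x,x_i)<h(\rho(x)+\rho_i)/4$. The Lipschitz bound then gives $\mathrm{dist}(x,x_i)<h\rho_i$, so $x\in\varphi_i(B_1)$.

If the images of $\varphi_i$ and $\varphi_j$ meet, the Lipschitz bound gives $\frac12\leq\rho_j/\rho_i\leq2$. The disjoint balls belonging to all such $j$ have radius at least $h\rho_i/8$, and lie within distance $20h\rho_i$ of $x_i$. Comparing volumes bounds their number in terms of $m$ alone. A greedy colouring now gives the $J$ classes.

(ii) Let $x_i\in K_l\setminus K_{l-1}$. The first derivative of $\varphi_j^{-1}\circ\varphi_i$ is bounded by $8$. For $k\geq2$, its $k$-th derivatives are bounded by
\[
2(h\rho_i)^{k-1}D_{l,k}\leq2\rho_iD_{l,k}.
\]
We have $\rho_iD_{l,k}\leq1$ if $l\geq k$, and for fixed $k$ only finitely many other $l$ occur. So the bound is uniform.

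(iii) The $k$-th derivatives of $\varphi_i^*\tau$ are bounded by $(h\rho_i)^{k+\deg\tau}D_{l,k}$. If $k+\deg\tau\geq1$, this is at most $h^{\deg\tau}\rho_iD_{l,k}$, and we conclude as in (ii). If $k=\deg\tau=0$, we use that the functions in $\mathcal D$ are bounded.

(iv) For the charts that meet a compact neighbourhood of $K$, the numbers $\rho_i$ are bounded below independently of $h$. Suppose that the supremum in (iv) is one. Then $|b|_g\leq Ch^{-1}$ and $|\nabla^gb|_g\leq Ch^{-2}$ on this neighbourhood. Interpolation gives the claim. \qed

\subsection{Lemma \ref{green}: Inverting the Shifted Laplacian}\label{proofgreen}

The Weitzenb\"ock formula reads $\Delta=\nabla^*\nabla+\mathcal W$, where the symmetric endomorphism $\mathcal W$ is bounded by a multiple of the curvature of $g_h$. Choose a uniform $\lambda$ with $|\mathcal W|\leq\lambda-1$. If $(\lambda+\Delta)\psi=f$, then
\begin{equation}\label{maximum}
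\tfrac12\Delta|\psi|^2+|\psi|^2\leq|f|\,|\psi|.
\end{equation}

Suppose that $f=0$ and that $\psi$ is bounded. Omori's maximum principle \cite{Om} applies to smooth bounded functions on complete manifolds with bounded curvature. It gives points $x_j$ with $|\psi|^2(x_j)\to\sup|\psi|^2$ and $\liminf\Delta|\psi|^2(x_j)\geq0$. By \eqref{maximum}, $\psi=0$. Solutions of the homogeneous equation are smooth, so $\lambda+\Delta$ is injective on $\mathcal C^2$.

Now let $f\in\mathcal C^0$. Exhaust $M$ by relatively compact domains with smooth boundary; if $M$ is compact, use $M$ itself. The operator $\nabla^*\nabla+\mathcal W+\lambda$ is coercive, so on each domain there is a solution with zero boundary values. Evaluating \eqref{maximum} at a maximum of $|\psi|$ gives $\sup|\psi|\leq\sup|f|$.

In every chart whose image lies in the domain, the interior Schauder estimate \cite{DN} gives
\[
\|\varphi_i^*\psi\|_{C^{2,\kappa}(B_2)}\leq C\big(\|\varphi_i^*f\|_{C^{0,\kappa}(B_3)}+\sup|\psi|\big)\leq C'\|f\|_0,
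\]
with uniform constants. A subsequence of these solutions converges in $C^2_{\mathrm{loc}}$ to a solution on $M$ with $\|\psi\|_2\leq C'\|f\|_0$. \qed

\end{document}
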